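\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Hypersurfaces with ordered elliptic curvature in one direction: symmetry and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected hypersurface embedded in $\R^{n+1}$, and suppose that an elliptic function $g$ of its principal curvatures is no larger at the top of each vertical chord than at the bottom. When $g$ is the mean curvature, Li, Yan and Yao proved that $M$ has a horizontal hyperplane of symmetry if it stays on one side of its vertical tangent hyperplanes. Li conjectured the same for every concave elliptic $g$. We show that the conjecture is true for analytic hypersurfaces and false for smooth ones. In the analytic case we need neither the one-sidedness of $M$ nor the concavity of $g$. In the smooth case we construct a counterexample for every $n\ge3$ and every $g$ that is not variational on cylinders, for instance for $g=\sigma_2/\sigma_1$.
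\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected hypersurface without boundary embedded in $\R^{n+1}$, $n\ge 2$, and $G$ is the bounded open set it encloses. Its principal curvatures $k=(k_1,\dots,k_n)$ are taken with the sign that makes them positive on spheres. By a \emph{curvature function} we mean a symmetric function $g\in C^2(\Gamma)$ on an open convex symmetric set $\Gamma\subset\R^n$, such that $\partial g/\partial k_i>0$ for all $i$. The standard examples are $\sigma_m^{1/m}$ and $(\sigma_m/\sigma_l)^{1/(m-l)}$, $l<m$, on the cone $\Gamma_m=\{\sigma_1>0,\dots,\sigma_m>0\}$, where $\sigma_m$ is the $m$-th elementary symmetric function. These examples are concave.

Aleksandrov \cite{A} proved that $M$ is a sphere if $g(k)$ is constant on $M$. His argument produces a hyperplane of symmetry in each direction, and it treats all curvature functions alike. Li \cite{Li97} and Li and Nirenberg \cite{LN1,LN2} asked for a version of this theorem that involves one direction only. Call the $x_{n+1}$-direction \emph{vertical}, and call a connected component of the intersection of $G$ with a vertical line a \emph{chord}.

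\medskip
\noindent\textbf{Main Assumption.} The principal curvatures of $M$ lie in $\Gamma$, and for every chord $\{x'\}\times(a,b)$,
\begin{equation}\label{order}
g(k(x',b))\le g(k(x',a)).
\end{equation}

This assumption alone does not force a smooth $M$ to be symmetric \cite{LN1}. The following two conditions were introduced in \cite{LN1,LN2} and \cite{LYY} respectively. The first implies the second.

\medskip
\noindent\textbf{Condition S.} Every vertical hyperplane tangent to $M$ has all of $M$ on one side.

\medskip
\noindent\textbf{Condition S'.} There is $r>0$ such that, whenever the outer unit normal at $(\bar x',\bar x_{n+1})\in M$ is a horizontal vector $(\nu',0)$, the cylinder $|x'-\bar x'-r\nu'|=r$ does not meet $G$.

\medskip
Li and Nirenberg \cite[Theorems 1 and 2]{LN2} proved symmetry for concave $g$ and smooth $M$ under two hypotheses: vertical lines have contact of finite order with $M$, and $M$ is locally convex near the points of contact. Li, Yan and Yao \cite{LYY} proved symmetry for the mean curvature under Condition S' alone, by a variational argument. Recently Ghomi \cite{Gh} proved it for $\sigma_m$ when $M$ is convex. The full analog of Aleksandrov's theorem was formulated by Li \cite[Conjecture 3]{Li22}.

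\medskip
\noindent\textbf{Conjecture.} \emph{Let $g$ be a concave $C^3$ curvature function. If $M$ is $C^2$ and satisfies the Main Assumption and Condition S (or S'), then $M$ is symmetric about a horizontal hyperplane.}

\medskip
We show that the answer depends on the regularity of $M$. Say that $M$ is \emph{tame} if it is definable in an o-minimal structure on the real field \cite{vdD,vdDM}. Compact real analytic hypersurfaces and semialgebraic hypersurfaces are tame. A chord is \emph{regular} if it meets $M$ transversally at both ends. Near a regular chord the endpoints are the graphs of two functions $f_1>f_2$ of $x'$.

\begin{thm}\label{thm1}
Let $g$ be any curvature function, and let $M$ be a tame $C^3$ hypersurface satisfying the Main Assumption. Then $f_1+f_2$ is constant near every regular chord. Moreover, $M$ is symmetric about a horizontal hyperplane in each of the following cases:
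\begin{enumerate}[(a)]
\item $M$ is real analytic;
\item $M$ satisfies Condition S'.
\end{enumerate}
\end{thm}

In case (a) nothing is assumed about the vertical tangent hyperplanes, and $g$ need not be concave. Thus for analytic hypersurfaces the Main Assumption is sufficient by itself.

For the second theorem, let $\Gamma^+$ be the set of $k\in[0,\infty)^n$ with at most one zero entry, and suppose $\Gamma\supset\Gamma^+$. We say that $g$ is \emph{variational on cylinders} if every $\kappa\in(0,\infty)^{n-1}$ with distinct entries has a neighborhood in which $g(\kappa,0)$ is a function of
\[
a_1\sigma_1(\kappa)+\dots+a_{n-1}\sigma_{n-1}(\kappa)
\]
for some constants $a_m$. For $n\geq 3$ this is a very restrictive condition.

\begin{thm}\label{thm2}
Let $n\ge3$, and let $g$ be a $C^\infty$ curvature function on $\Gamma\supset\Gamma^+$ that is not variational on cylinders. Then there is a $C^\infty$ hypersurface $M$, diffeomorphic to $\mathbb S^n$, that satisfies the Main Assumption and Condition S but is not symmetric about any horizontal hyperplane. Each vertical line meets $M$ in at most two points, and \eqref{order} is strict for some chords.
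\end{thm}

\begin{cor}\label{cor}
Let $n\ge3$ and let $g$ be a $C^\infty$ curvature function on a cone $\Gamma\supset\Gamma^+$, homogeneous of degree one. The conclusion of the Conjecture can hold for all smooth $M$ only if $g(\kappa,0)$ has the form $c\,\sigma_m(\kappa)^{1/m}$ near each $\kappa\in(0,\infty)^{n-1}$ with distinct entries. In particular, the Conjecture is false for
\[
g=(\sigma_m/\sigma_l)^{1/(m-l)},\qquad 1\le l<m\le n-1 .
\]
\end{cor}

So the variational structure used in \cite{LYY} and \cite{Gh} cannot be dispensed with for general smooth hypersurfaces. In our examples the second fundamental form is positive definite at every point with a horizontal normal, except along one closed curve. The hypotheses of Li and Nirenberg therefore fail only on that curve. For hypersurfaces that are not tame, we do not decide the Conjecture when $g$ is variational on cylinders. This includes $g=\sigma_m^{1/m}$, and every $g$ when $n=2$.

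The proof of Theorem \ref{thm1} starts from the idea in \cite{LYY} of testing the curvature inequality against $f_1+f_2$. A general $g$ is not the first variation of any functional, so we give each chord its own anisotropic area functional. This creates an error that is linear in the defect of symmetry, whereas the gain is quadratic. We absorb the error with an inequality of \L ojasiewicz type, which we prove by Kurdyka's argument \cite{Ku}. The treatment of chords that split, and the local form of the conclusion, are modeled on Brock's continuous Steiner symmetrization \cite{Br}.

Theorem \ref{thm2} shows that this error is really present. On a vertical cylinder, the linearization of $g$ has a drift whose circulation around some closed curve is not zero. We perturb the cylinder along a spiral that converges to this curve, and the drift along the spiral allows a bounded subsolution that is not constant. Spirals of this kind are the classical obstruction to the \L ojasiewicz inequality for smooth functions; see \cite{PdM}.

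Section \ref{sec2} collects the properties of chords that follow from tameness, and Section \ref{sec3} proves Theorem \ref{thm1}. In Section \ref{sec4} we identify the curvature functions for which the circulation vanishes. Section \ref{sec5} constructs the counterexamples.

\subsection*{Notations}
Points of $\R^{n+1}$ are written $(x',t)$, and $\pi(x',t)=x'$. For any vector $\xi\in\R^{n+1}$, $\xi'$ denotes its first $n$ components. The outer unit normal is $\nu$. The shape operator $A=d\nu$ is regarded as a symmetric matrix of size $n+1$ with $A\nu=0$.

For a symmetric endomorphism $A$ of an $n$-dimensional Euclidean space with eigenvalues $k\in\Gamma$, put $F(A)=g(k)$. The domain of $F$ is convex \cite{Da}, and $F$ is $C^2$ or $C^\infty$ when $g$ is \cite{Ba}. Its gradient $F'(A)=\sum_i \partial_ig(k)\,e_i\otimes e_i$, where the $e_i$ are orthonormal eigenvectors of $A$, is positive definite. Positive constants $C$ may change from line to line.

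\section{Preliminary properties of the chords}\label{sec2}

In this section and the next, $M$ is a tame $C^3$ hypersurface. Then $G$ and $\nu$ are definable. We use the following standard facts \cite{vdD,vdDM}.
\begin{enumerate}[(O1)]
\item The sets in a definable family have a bounded number of connected components.
\item In a definable family of maps from subsets of $\R$ to $\R^N$, the domain of each map splits into a bounded number of points and open intervals, and on each interval every coordinate is $C^1$ and monotone.
\item One can choose a point from each nonempty set of a definable family in a definable way.
\item A definable set of dimension at most $j$ is a $C^2$ manifold of dimension $j$, or empty, outside a closed definable set of dimension less than $j$. A definable map on it is $C^1$ outside such a set. Taking the closure preserves dimension, and definable sets of dimension less than $j$ are $\mathcal H^j$-null.
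\end{enumerate}

Let $Z=\pi(\{x\in M:\nu_{n+1}(x)=0\})$. This set is compact, and it has measure zero by Sard's theorem. Hence $\dim Z\le n-1$.

\begin{prop}\label{prop_Z}
There is a compact set $Z_0\subset Z$ with $\mathcal H^{n-1}(Z_0)=0$ such that $Z\setminus Z_0$ is a $C^2$ hypersurface, and the following holds. If $x'\in Z\setminus Z_0$ and $e\in\R^n\times\{0\}$ is a unit normal to $Z$ at $x'$, then every horizontal normal of $M$ at a point over $x'$ equals $\pm e$.
\end{prop}

\begin{proof}
By (O4), $Z$ is a $C^2$ hypersurface outside a closed definable set $Z_1$ of dimension at most $n-2$. Let $Z_2$ be the set of points of $Z\setminus Z_1$ at which the last assertion fails. Suppose $\dim Z_2=n-1$. By (O3) and (O4) there is a $C^1$ map $x'\mapsto(x',t(x'))\in M$ on a relatively open subset of $Z\setminus Z_1$, along which $\nu$ is horizontal and is not normal to $Z$. But $\nu\cdot(v,dt(v))=0$ for every $v$ tangent to $Z$, so $\nu$ is normal to $Z$. This contradiction gives $\dim Z_2\le n-2$, and we let $Z_0$ be the closure of $Z_1\cup Z_2$.
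\end{proof}

Over $\R^n\setminus Z$ the projection $\pi|_M$ is a proper local diffeomorphism, so all chords there are regular. Let $\cP$ be the set of triples $(x',t_1,t_2)$ such that $x'\notin Z$ and $\{x'\}\times(t_2,t_1)$ is a chord. It is a bounded definable submanifold of $\R^{n+2}$, given locally by $t_i=f_i(x')$. By (O1), the number of chords on a vertical line is bounded.

For a pair of points $X_1,X_2\in M$ we write $\nu=\nu(X_1)$ and $A=A(X_1)$. We write $\bar\nu$ and $\bar A$ for the images of $\nu(X_2)$ and $A(X_2)$ under the reflection $t\mapsto-t$, and put $d=|\nu-\bar\nu|$. On $\cP$ we take $X_i=(x',t_i)$. Then $\nu$ and $\bar\nu$ are the upward normals of the graphs of $f_1$ and $-f_2$. We set
\begin{equation}\label{defs}
h=\nu_{n+1}>0,\qquad \bar h=\bar\nu_{n+1}>0,\qquad w=t_1+t_2,\qquad E=d^2\Big(\frac1h+\frac1{\bar h}\Big).
\end{equation}

\begin{prop}\label{prop_L}
There is a constant $C_0$ with the following property. For each $j\ge1$ there is a continuous function $K_j\ge0$ on $\R$ such that $\int_\R K_j\le C_0$ and
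\begin{equation}\label{loj}
d\le K_j(w)\,E+\frac1j\quad\text{ on }\cP.
\end{equation}
\end{prop}

\begin{proof}
For $s\in w(\cP)$, let $\tilde K_j(s)$ be the supremum of $\min\{h/d,j\}$ over the chords with $w=s$, where $h/0=\infty$. Put $\tilde K_j(s)=0$ for other $s$. If $h/d\le j$, then $d=(h/d)(d^2/h)\le \tilde K_j(w)E$. Otherwise $d\le 1/j$. So \eqref{loj} holds with $\tilde K_j$ in place of $K_j$.

By (O3) we can choose $X_j(s)\in\cP$, definably in the real parameters $(s,j)$, with $w=s$ and $h/d\ge\tilde K_j(s)/2$. Where $X_j$ is $C^1$, its velocity $(v,\dot t_1,\dot t_2)$ satisfies
\[
\nu\cdot(v,\dot t_1)=0,\qquad\bar\nu\cdot(v,-\dot t_2)=0,\qquad \dot t_1+\dot t_2=1.
\]
Hence
\[
h=\nu\cdot(v,\dot t_1)-\nu\cdot(v,-\dot t_2)=-(\nu-\bar\nu)\cdot(v,-\dot t_2)\le d\,|\dot X_j|,
\]
and so $\tilde K_j\le2|\dot X_j|$. Since $\cP$ is bounded, (O2) bounds $\int|\dot X_j|\,ds$ independently of $j$. Finally, $\tilde K_j$ is bounded, has compact support, and has finitely many discontinuities. It therefore has a continuous majorant $K_j$ with $\int K_j\le\int\tilde K_j+1$.
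\end{proof}

\section{Symmetry by a divergence argument}\label{sec3}

For a positive definite symmetric matrix $B$ of size $n+1$, and unit vectors $\zeta,\eta$, define
\[
N_B(\zeta)=\sqrt{B\zeta\cdot\zeta},\qquad \xi_B(\zeta)=\nabla N_B(\zeta),\qquad D_B(\zeta,\eta)=N_B(\zeta)-\zeta\cdot\xi_B(\eta).
\]
We have $\zeta\cdot\xi_B(\zeta)=N_B(\zeta)$, and
\[
D_B(\zeta,\eta)=\frac12N_B(\zeta)\,N_B\Big(\frac{\zeta}{N_B(\zeta)}-\frac{\eta}{N_B(\eta)}\Big)^2.
\]
It follows that, uniformly for $B$ in a compact set of positive definite matrices,
\begin{equation}\label{D}
D_B(\zeta,\eta)\ge C^{-1}|\zeta-\eta|^2,\qquad |\partial_BD_B(\zeta,\eta)|\le C|\zeta-\eta|^2 .
\end{equation}
If $B$ is constant, and $\nu(x')$ and $A$ are the upward normal and the shape operator of a graph, then
\begin{equation}\label{frozen}
\dv_{x'}\big(\xi_B(\nu)'\big)=\tr\big(\nabla^2N_B(\nu)\,A\big).
\end{equation}
Indeed, extend $\nu$ to $\R^{n+1}$ independently of $t$, take the divergence in an orthonormal frame containing $\nu$, and use $\nabla^2N_B(\nu)\nu=0$.

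The next proposition attaches a norm to each pair of points on a vertical line.

\begin{prop}\label{prop_B}
There is a $C^1$ map $B(x',t_1,t_2)$ on $\R^{n+2}$, with bounded derivative and with values in a compact set of positive definite matrices, such that whenever $X_i=(x',t_i)\in M$ for $i=1,2$,
\begin{equation}\label{B}
\big|\tr(\nabla^2N_B(\nu)A)-\tr(\nabla^2N_B(\bar\nu)\bar A)-g(k(X_1))+g(k(X_2))\big|\le Cd .
\end{equation}
\end{prop}

\begin{proof}
Consider first any $(X_1,X_2)\in M\times M$ with $d\le1$. Let $O$ be the rotation that takes $\bar\nu$ to $\nu$ and fixes all vectors orthogonal to both. It depends smoothly on $(\nu,\bar\nu)$, and $|O-I|\le Cd$. Both $A$ and $\tilde A=O\bar AO^T$ act on $\nu^\perp$, where their eigenvalues lie in $\Gamma$. Define
\[
B_0=\nu\otimes\nu+\int_0^1F'\big(sA+(1-s)\tilde A\big)\,ds ,
\]
with the integral acting on $\nu^\perp$. Then $B_0$ is positive definite and $C^1$ in $(X_1,X_2)$, and
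\[
g(k(X_1))-g(k(X_2))=\tr\big(B_0(A-\tilde A)\big).
\]
Since $B_0\nu=\nu$, we have $\nabla^2N_{B_0}(\nu)=B_0-\nu\otimes\nu$. Therefore
\[
\tr(\nabla^2N_{B_0}(\nu)A)=\tr(B_0A),\qquad \tr(\nabla^2N_{B_0}(\bar\nu)\bar A)=\tr(B_0\tilde A)+O(d),
\]
which is \eqref{B} for $B_0$.

Using a cut-off in $d$, interpolate between $B_0$ for $d\le\frac12$ and $I$ for $d\ge1$. For $d\ge\frac12$ the estimate \eqref{B} is automatic, because its left side is bounded. Extend the result from $M\times M$ to $\R^{2n+2}$ by a tubular retraction and another interpolation with $I$. Then restrict it to the points $(x',t_1,x',t_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For two points $(x',t_1),(x',t_2)\in M$, let
\[
Y=\big(\xi_B(\nu)-\xi_B(\bar\nu)\big)'\in\R^n,\qquad B=B(x',t_1,t_2).
\]
Fix $j\ge1$, take $K_j$ from Proposition \ref{prop_L}, and define
\[
\chi(s)=\exp\Big(\lambda s+\lambda\int_{-\infty}^sK_j\Big).
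\]
The constant $\lambda$ will be large and independent of $j$. On bounded intervals, $\chi$ is bounded above and below by positive constants independent of $j$. For $x'\in\R^n$, let
\[
\Xi(x')=\sum_{\text{chords over }x'}\chi(t_1+t_2)\,Y .
\]
This vector field is bounded, has compact support, and is $C^1$ outside $Z$. We estimate its divergence outside $Z$ and its jump across $Z$.

\medskip
\noindent\textbf{Claim 1.} If $\lambda$ is large, then on each local branch of $\cP$,
\[
\dv(\chi(w)Y)\le\chi(w)\Big(\frac Cj-E\Big),
\]
where $C$ is independent of $j$.

\medskip
\noindent\emph{Proof of Claim 1}: We first compute $\dv Y$. By \eqref{frozen}, \eqref{B} and the Main Assumption, the terms in which $B$ is not differentiated add up to at most $Cd$. The other terms come from
\[
\partial_i\big[B(x',f_1,f_2)\big]=B_{x_i}+B_{t_1}\partial_if_1+B_{t_2}\partial_if_2,\qquad \nabla f_1=-\frac{\nu'}h,\quad\nabla f_2=\frac{\bar\nu'}{\bar h}.
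\]
The terms with $B_{x_i}$ are $O(d)$. Let a dot denote the derivative in $B$ in the direction $B_{t_1}$, and put $Q=\dot\xi_B(\nu)-\dot\xi_B(\bar\nu)$. Then $|Q|\le Cd$, and $\nu\cdot Q=\dot D_B(\nu,\bar\nu)=O(d^2)$ by \eqref{D}. So the terms with $B_{t_1}$ give
\[
\nabla f_1\cdot Q'=-\frac{\nu\cdot Q}h+Q_{n+1}=O\Big(\frac{d^2}h+d\Big).
\]
In the same way the terms with $B_{t_2}$ give $O(d^2/\bar h+d)$. By \eqref{loj},
\begin{equation}\label{divY}
\dv Y\le C(d+E)\le C\big(K_j(w)+1\big)E+\frac Cj .
\end{equation}
Next, $(\nabla w,0)=-\nu/h+\bar\nu/\bar h$. By \eqref{D},
\begin{equation}\label{gain}
Y\cdot\nabla w=-\frac{D_B(\nu,\bar\nu)}h-\frac{D_B(\bar\nu,\nu)}{\bar h}\le-C^{-1}E .
\end{equation}
Since $\chi'=\lambda(K_j+1)\chi$, Claim 1 follows from \eqref{divY} and \eqref{gain}.

\medskip
\noindent\textbf{Claim 2.} Let $\lambda$ be large, let $x'\in Z\setminus Z_0$, and let $e$ be a unit normal to $Z$ at $x'$. Then the limits $\Xi_\pm=\lim_{\epsilon\to0^+}\Xi(x'\pm\epsilon e)$ exist, and $(\Xi_+-\Xi_-)\cdot e\le0$.

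\medskip
\noindent\emph{Proof of Claim 2}: It is enough to show that $\Xi_-$ exists and that
\begin{equation}\label{oneside}
\Xi_-\cdot e\ge\Xi(x')\cdot e .
\end{equation}
Indeed, the same statement for $-e$ reads $\Xi_+\cdot e\le\Xi(x')\cdot e$.

For a unit vector $\eta$, put
\[
T_\eta(t_1,t_2)=\chi(t_1+t_2)\,D_{B(x',t_1,t_2)}(e,\eta)\ge0 .
\]
By \eqref{D} and $\chi'\ge\lambda\chi$, this function is nondecreasing in both $t_1$ and $t_2$ when $\lambda$ is large. Also $T_e\equiv0$. For two points of $M$ over $x'$ we have
\begin{equation}\label{flux}
\chi(t_1+t_2)\,Y\cdot e=T_{\bar\nu}(t_1,t_2)-T_{\nu}(t_1,t_2).
\end{equation}

For small $\epsilon>0$ the point $x'-\epsilon e$ is not in $Z$. By (O2), the chords over it converge as $\epsilon\to0^+$ to finitely many closed intervals $[t_2,t_1]$, possibly degenerate, with disjoint interiors. So $\Xi_-$ exists, and $\Xi_-\cdot e$ is the sum of \eqref{flux} over these intervals. Each chord over $x'$ lies in exactly one of them.

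Fix one of the intervals $[t_2,t_1]$. Suppose that $X=(x',t)\in M$ with $t_2<t<t_1$. The vertical line stays in $\overline G$ near $X$, so $\nu(X)$ is horizontal, and $\nu(X)=\pm e$ by Proposition \ref{prop_Z}. Since $X-\epsilon e\in G$ for small $\epsilon$, we get
\begin{equation}\label{nue}
\nu(X)=e .
\end{equation}

If $[t_2,t_1]$ contains no chord over $x'$, then \eqref{flux} vanishes. Indeed, if $t_2<t_1$, the whole segment lies in $M$ and $\nu=\bar\nu=e$ by \eqref{nue}. If $t_2=t_1$, the normal there is a limit of both upward and downward normals, so it is horizontal and $\nu=\bar\nu$.

Otherwise, let $(a_1,b_1),\dots,(a_r,b_r)$ be the chords over $x'$ in $[t_2,t_1]$, in increasing order. By \eqref{nue} and \eqref{flux}, their total contribution to $\Xi(x')\cdot e$ is
\[
T_{\bar\nu(a_1)}(b_1,a_1)-T_{\nu(b_r)}(b_r,a_r),
\]
where each normal is labeled by the height of its base point. We compare the two terms with those in \eqref{flux}.

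If $a_1=t_2$, then $T_{\bar\nu(a_1)}(b_1,a_1)\le T_{\bar\nu(t_2)}(t_1,t_2)$ by monotonicity. If $a_1>t_2$, the same inequality holds because its left side is zero.

If $b_r=t_1$, then $T_{\nu(b_r)}(b_r,a_r)\ge T_{\nu(t_1)}(t_1,t_2)$ by monotonicity. If $b_r<t_1$, then $\{x'\}\times[b_r,t_1]\subset M$, so $\nu=e$ on this segment and both sides are zero.

Summing over the intervals gives \eqref{oneside}, which proves Claim 2.

\medskip
Now fix $\lambda$. Let $0\le\psi\le1$ be Lipschitz with compact support in $\R^n\setminus Z_0$, and put $\eta_\epsilon=\min\{1,(\operatorname{dist}(\cdot,Z)/\epsilon-1)_+\}$. Testing Claim 1 with $\psi\eta_\epsilon$ gives
\[
\int\psi\eta_\epsilon\sum_{\text{chords}}\chi(w)E\,dx'\le\frac Cj+\int\eta_\epsilon\,\Xi\cdot\nabla\psi\,dx'+\int\psi\,\Xi\cdot\nabla\eta_\epsilon\,dx' .
\]
In normal coordinates around $Z$, dominated convergence shows that the last integral tends to $\int_Z\psi\,(\Xi_+-\Xi_-)\cdot e\,d\mathcal H^{n-1}$ as $\epsilon\to0$. This is nonpositive by Claim 2.

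Since $Z_0$ is compact and $\mathcal H^{n-1}$-null, we can choose a sequence of such $\psi$ with $\psi\to1$ almost everywhere on $\pi(\overline G)$ and $\int_{\pi(\overline G)}|\nabla\psi|\to0$. Fatou's lemma and the lower bound on $\chi$ give
\[
\int\sum_{\text{chords}}E\,dx'\le\frac Cj .
\]
Letting $j\to\infty$, we get $\nu=\bar\nu$ on $\cP$, that is, $\nabla(f_1+f_2)=0$. As $Z$ has empty interior, this holds by continuity near every regular chord.

In case (a), take any regular chord. Then $M$ shares an open piece with its reflection in the horizontal hyperplane through the midpoint of that chord. Both hypersurfaces are compact, connected and analytic, so they coincide.

In case (b), Proposition 2 of \cite{LYY} and its proof show that $G=\{f_2(x')<t<f_1(x')\}$ for two $C^2$ functions on the connected open set $\pi(G)$. So $f_1+f_2$ is constant, and $G$ is symmetric.
\end{proof}

\section{Circulation on cylinders}\label{sec4}

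From now on $n\ge3$, and $g$ is a $C^\infty$ curvature function on $\Gamma\supset\Gamma^+$. Put $\hat g(\kappa)=g(\kappa,0)$, and denote its partial derivatives by subscripts. Let $\Sigma$ be a hypersurface of $\R^n$ with positive principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ and orthonormal principal directions $e_i$. It carries the smooth positive definite tensor $a$ and the one-form $\omega$ given by
\[
a=\sum_i\hat g_i(\kappa)\,e_i\otimes e_i,\qquad \omega=a^{-1}\dv_\Sigma a .
\]

\begin{prop}\label{prop_omega}
Suppose $g$ is not variational on cylinders. Then there are a proper function $p\in C^\infty(\R^n)$ with $\nabla^2p>0$ and $\min p<0$, and a smooth embedded closed curve $\gamma$ in $\Sigma=\{p=0\}$, such that $\oint_\gamma\omega\ne0$.
\end{prop}

\begin{proof}
Let $\mathcal B\subset(0,\infty)^{n-1}$ be an open ball of points with distinct entries. Suppose that $d\omega=0$ on every germ of a hypersurface with $\kappa\in\mathcal B$. We show that $\hat g$ is locally a function of some $\sum a_m\sigma_m$ in $\mathcal B$.

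In a principal frame, with $A$ the shape operator of $\Sigma$,
\[
(\nabla_la)_{ii}=\sum_j\hat g_{ij}\,e_l(\kappa_j),\qquad (\nabla_la)_{ij}=\frac{\hat g_i-\hat g_j}{\kappa_i-\kappa_j}\nabla_lA_{ij}\quad(i\ne j).
\]
The Codazzi equation $\nabla_jA_{ji}=e_i(\kappa_j)$ then gives
\begin{equation}\label{Cij}
\omega(e_i)=\sum_jC_{ij}(\kappa)\,e_i(\kappa_j),\qquad \hat g_i\,C_{ij}=\begin{cases}\hat g_{ii}&\text{if }j=i,\\[3pt] \hat g_{ij}+\dfrac{\hat g_i-\hat g_j}{\kappa_i-\kappa_j}&\text{if }j\ne i.\end{cases}
\end{equation}
Write the germ as the graph of a function $\phi$ with $\phi(0)=0$, $\nabla\phi(0)=0$ and $\nabla^2\phi(0)=\operatorname{diag}(\kappa)$. The third and fourth derivatives of $\phi$ at $0$ are arbitrary. At $0$ we have $e_i(\kappa_j)=\phi_{jji}$, and for $i\ne l$,
\[
d\omega(e_l,e_i)=\sum_j(C_{ij}-C_{lj})\,\phi_{jjil}+(\text{terms involving derivatives of order at most }3).
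\]
The numbers $\phi_{jjil}$, $1\le j\le n-1$, can be chosen independently. Hence $C_{ij}=C_j$ does not depend on $i$, and $\omega$ is the pullback of $\sum_jC_j\,d\kappa_j$ by the map $\kappa$. The matrix $(\phi_{jji})_{i,j}$ is also arbitrary, so this map can be made a local diffeomorphism. Therefore $\sum_jC_j\,d\kappa_j$ is closed, and it equals $d\mu$ for a function $\mu$ on $\mathcal B$.

Put $b_i=e^{-\mu}\hat g_i$. By \eqref{Cij},
\[
\partial_ib_i=0,\qquad\partial_jb_i=-\frac{b_i-b_j}{\kappa_i-\kappa_j}\quad(i\ne j).
\]
The last expression is symmetric in $i,j$, so $b=\nabla\Lambda$ for some function $\Lambda$. By the first equation, $\Lambda$ is a polynomial that is affine in each variable. Write $\Lambda=c_0+c_1\kappa_i+c_2\kappa_j+c_3\kappa_i\kappa_j$, with coefficients depending on the other variables. The second equation becomes $c_1=c_2$. So $\Lambda$ is symmetric, and $\Lambda=a_0+\sum a_m\sigma_m$. As $\nabla\hat g=e^{\mu}\nabla\Lambda\ne0$, the function $\hat g$ is locally a function of $\Lambda$.

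Consequently, under the hypothesis of the proposition, there is a germ $x_n=\phi(x_1,\dots,x_{n-1})$ as above with $d\omega\ne0$ at $0$. It remains to close it up. The function $p_0=e^{\phi-x_n}-1$ has a positive definite Hessian on a small closed ball around $0$. For large $C$, the quadratic $p_1=-x_n+C|x|^2-1$ exceeds $p_0+1$ near the boundary of this ball, while $p_1<p_0-\frac12$ near $0$. Let $p$ be a regularized maximum of $p_0$ and $p_1$ in the ball, and let $p=p_1$ outside. Then $p$ is smooth and proper, $\nabla^2p>0$, and $p=p_0$ near $0$. By Stokes' theorem, the boundary $\gamma$ of a suitable small two-dimensional disk in $\Sigma$ has $\oint_\gamma\omega\ne0$.
\end{proof}

\section{Construction of the counterexamples}\label{sec5}

Fix $p$, $\Sigma$ and $\gamma$ as in Proposition \ref{prop_omega}, and orient $\gamma$ so that $\oint_\gamma\omega<0$. We work on the cylinder $\Sigma\times\R$ with coordinates $(y,t)$, and identify $\gamma$ with $\gamma\times\{0\}$. Let $\alpha(y)=\partial_ng(\kappa(y),0)>0$. Besides the product metric, the cylinder carries the metric $\fm$ whose inner product on covectors is
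\[
\langle df_1,df_2\rangle=a(\nabla_\Sigma f_1,\nabla_\Sigma f_2)+\alpha\,\partial_tf_1\,\partial_tf_2 .
\]
For functions $f$ that are even in $t$, define
\[
Lf=\tr(a\nabla_\Sigma^2f)+\alpha f_{tt}+\frac{2\alpha}{t}f_t .
\]

Let $\ell$ be the $\fm$-length of $\gamma$. Near $\gamma$, let $\rho$ be the $\fm$-distance to $\gamma$, and let $\theta\in\R/\ell\mathbb Z$ be the $\fm$-arclength parameter of the nearest point of $\gamma$. The functions $\rho^2$ and $\theta$ are smooth and even in $t$. By the Gauss lemma,
\begin{equation}\label{fermi}
|d\rho|^2=1,\qquad\langle d\rho,d\theta\rangle=0,\qquad|d\theta|^2=1+O(\rho).
\end{equation}
Since $\rho^2$ is smooth and even, $\rho_t/t=O(1/\rho)$ and $L\rho=O(1/\rho)$. For $0\le s\le1$, the map $(y,t)\mapsto(y,st)$ fixes $\gamma$ and does not increase $\fm$-lengths. Hence
\begin{equation}\label{mono}
\rho(y,st)\le\rho(y,t)\quad\text{ for }0\le s\le1 .
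\end{equation}

We first solve a linear problem. The function $V$ below will determine the slope of a symmetric hypersurface near $\gamma$, and $w$ will determine the shift of its chords.

\begin{prop}\label{prop_spiral}
There are constants $\rho_0,c,C>0$ and smooth functions $V,w$ on $\{0<\rho<\rho_0\}$, even in $t$, such that:
\begin{enumerate}[(a)]
\item $\rho^{-1/2}-C\le V\le C\rho^{-1/2}$ and $C^{-1}e^{-c/\rho}\le-w\le Ce^{-c/\rho}$.
\item Every derivative of $V$ is $O(\rho^{-N})$, and every derivative of $w$, as well as $w_t/t$, is $O(\rho^{-N}|w|)$. Here $N$ depends on the order of the derivative.
\item $Lw-2\langle dV,dw\rangle\ge C^{-1}|w|$.
\end{enumerate}
In particular, $e^{-V}$ and $w$ extend to smooth functions that vanish to infinite order on $\gamma$.
\end{prop}

\begin{proof}
The function $L\theta$ is smooth and single-valued, so $L\theta=\beta(\theta)+O(\rho)$, where $\beta$ is its restriction to $\gamma$. We begin by showing that the mean value $\beta_0$ of $\beta$ is positive.

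At a point of $\gamma$, the $\fm$-Hessian of $\theta$ vanishes in the direction $\dot\gamma$ and in each normal direction. So $\Delta_\fm\theta=0$ there. Taking the normal direction $\partial_t$ gives $\theta_{tt}=-\frac12\langle d(1/\alpha),d\theta\rangle$. Thus the term $2\alpha\theta_t/t$ equals $\frac d{d\theta}\log\alpha$ on $\gamma$. If $e^\mu$ is the density of the product volume with respect to the $\fm$-volume, then
\[
\tr(a\nabla^2_\Sigma\theta)+\alpha\theta_{tt}=\Delta_\fm\theta+\langle d\mu-\omega,d\theta\rangle .
\]
Therefore $\beta=-\omega(\dot\gamma)+\frac d{d\theta}(\mu+\log\alpha)$, and $\beta_0=-\ell^{-1}\oint_\gamma\omega>0$.

Choose an $\ell$-periodic function $V_0(\theta)$ with $2V_0'=\beta-\beta_0$, and put $L_1=L-2\langle dV_0,d\,\cdot\,\rangle$. Then $L_1\theta=\beta_0+O(\rho)$ and $L_1\rho=O(1/\rho)$. Introduce the multivalued functions
\[
\zeta=\frac1\rho-\theta,\qquad\tau=\theta-\frac{\rho^3}3 .
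\]
The level sets of $\zeta$ spiral towards $\gamma$, and those of $\tau$ are almost orthogonal to them. More precisely, with $Q=|d\zeta|^2$, \eqref{fermi} gives
\begin{equation}\label{zt}
\begin{gathered}
Q=\rho^{-4}+O(1),\qquad\langle d\zeta,d\tau\rangle=O(\rho),\qquad|d\tau|^2=1+O(\rho),\\
L_1\tau=\beta_0+O(\rho),\qquad L_1\zeta=O(\rho^{-3}).
\end{gathered}
\end{equation}

Let $\psi\ge0$ be a smooth $\ell$-periodic function that vanishes on an interval and has $\int_0^\ell\psi^{10}=\ell$. Let $P$ be a primitive of $\psi^{10}$, so that $P(\zeta+\ell)=P(\zeta)+\ell$. Let $v\ge1$ be a smooth $\ell$-periodic function with $v'=-1$ on the support of $\psi$. Define
\[
W=\rho^{-1/2}v(\zeta),\qquad V=V_0+W,\qquad\varphi=\tau+P(\zeta),\qquad w=-e^{-c\varphi},\qquad c=\frac{\beta_0}8 .
\]
These functions are single-valued, and $\varphi=1/\rho+O(1)$. Properties (a) and (b) follow directly.

For (c), we have $dW=\rho^{-1/2}v'\,d\zeta-\frac12\rho^{-3/2}v\,d\rho$. By \eqref{fermi} and \eqref{zt},
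\[
\langle dW,d\tau\rangle=O(\rho^{1/2}),\qquad\langle dW,d\zeta\rangle=Q\big(\rho^{-1/2}v'+O(\rho^{1/2})\big).
\]
Since $v'=-1$ wherever $P'\ne0$, it follows that
\[
\begin{split}
L\varphi-2\langle dV,d\varphi\rangle&=L_1\tau+P'L_1\zeta+P''Q-2\langle dW,d\tau\rangle-2P'\langle dW,d\zeta\rangle\\
&=\beta_0+O(\rho^{1/2})+Q\Big(P''+\big(2\rho^{-1/2}+O(\rho^{1/2})\big)P'\Big).
\end{split}
\]
For small $\rho$ we have $|d\varphi|^2\le4+2P'^2Q$. As $P'$ is bounded and nonnegative, we get
\[
L\varphi-2\langle dV,d\varphi\rangle-c|d\varphi|^2\ge\frac{\beta_0}2-C\rho^{1/2}+Q\big(P''+\rho^{-1/2}P'\big).
\]
Now $P''+\rho^{-1/2}P'\ge\psi^9(\rho^{-1/2}\psi-C)$. The right side is negative only if $\psi<C\rho^{1/2}$, so it is at least $-C\rho^{9/2}$. Since $Q\le2\rho^{-4}$, we conclude that for small $\rho$,
\[
Lw-2\langle dV,dw\rangle=c|w|\big(L\varphi-2\langle dV,d\varphi\rangle-c|d\varphi|^2\big)\ge\frac{c\beta_0}4|w| .\qedhere
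\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We build a symmetric hypersurface $M_0$ and then shift its chords.

For $x'$ near $\Sigma$, let $y=y(x')$ be the nearest point of $\Sigma$. Using a cut-off, choose a smooth function $q\ge0$ on $\R^{n+1}$ that is even in $t$ and satisfies
\[
q(x',t)=|\nabla p(y)|\,e^{-V(y,t)}
\]
when $x'$ is near $\Sigma$ and $\rho(y,t)$ is small. We take $q$ positive except where this formula makes it vanish. In particular $q>0$ for $t\ne0$. Let $U(t)$ be a smooth even function with $U=0$ on $[-1,1]$ and $U''>0$ elsewhere. Define
\[
M_0=\Big\{(x',t):\ p(x')+U(t)+\delta\int_0^ts\,q(x',s)\,ds=0\Big\}.
\]
For $\delta=0$ this is a smooth closed convex hypersurface with curvatures in $\Gamma^+$. Fix $\delta>0$ so small that $M_0$ is diffeomorphic to it and has curvatures in $\Gamma$. Constants may depend on $\delta$ from now on.

The defining function of $M_0$ is even in $t$, and its $t$-derivative is positive for $t>0$. So $M_0$ has two points $(x',\pm t)$ over each $x'$ with $p(x')<0$, one point over each $x'\in\Sigma$, and no other points. Its normal is horizontal exactly on $\Sigma\times\{0\}$.

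Near $\gamma$, the hypersurface $M_0$ is parametrized by $(y,t)\mapsto(y-u(y,t)\nu_\Sigma(y),t)$, where $\nu_\Sigma$ is the outer normal of $\Sigma$. By \eqref{mono}, the function $u$ is determined by
\[
p(y-u\nu_\Sigma)=-\delta|\nabla p(y)|\int_0^tse^{-V(y,s)}ds .
\]
It is smooth, even in $t$, and vanishes to infinite order on $\gamma$. Differentiating in $t$ gives
\begin{equation}\label{h}
h:=u_t=\delta\,t\,e^{-V+V_1},
\end{equation}
where $V_1$ is smooth, even in $t$, and vanishes to infinite order on $\gamma$.

For a function $f(y,t)$ that is small in $C^2$, let $\cK[f](y,t)$ be the value of $g(k)$ on the hypersurface
\[
(y,t)\mapsto\big(y-u(y,t)\nu_\Sigma(y),\ t+f(y,t)\big).
\]
Thus $\cK[f]$ is a smooth function of $(y,t,\nabla f,\nabla^2f)$, where $\nabla$ refers to the product metric. If $f$ is even in $t$, then reflection gives
\begin{equation}\label{refl}
\cK[f](y,-t)=\cK[-f](y,t).
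\end{equation}

\medskip
\noindent\textbf{Claim 3.} There is $\rho_1>0$ such that $\cK[\epsilon w]<\cK[-\epsilon w]$ at all points with $t>0$ and $\rho<\rho_1$, for all $0<\epsilon\le1$.

\medskip
\noindent\emph{Proof of Claim 3}: Let $K[u]$ be the value of $g(k)$ on the normal graph of depth $u$ over the cylinder. Write its linearization at $u$ as
\[
K'[u]\phi=\mathbf a^{ij}\nabla_i\nabla_j\phi+\mathbf b^i\nabla_i\phi+\mathbf c\,\phi .
\]
An inward normal variation with speed $\phi$ changes the shape operator at the rate $\nabla^2\phi+\phi A^2$. So for the cylinder itself $\mathbf a=a\oplus\alpha$ and $\mathbf b=0$. For our function $u$, the differences $\mathbf a-(a\oplus\alpha)$ and $\mathbf b$ therefore vanish to infinite order on $\gamma$. The mixed entries $\mathbf a^{ty}$ are odd in $t$, so $\mathbf a^{ty}/t$ is smooth and vanishes to infinite order on $\gamma$ as well.

The hypersurface shifted by $\epsilon f$ is the graph of a function $u^\epsilon$ with $u^\epsilon(y,t+\epsilon f)=u(y,t)$, and $\cK[\epsilon f](y,t)=K[u^\epsilon](y,t+\epsilon f)$. At $\epsilon=0$ we have $\partial_\epsilon u^\epsilon=-hf$. Also $\partial_t(K[u])=K'[u]h$, by the invariance of $K$ under vertical translations. Hence, for $t>0$,
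\[
\begin{split}
\cK'f:=\frac d{d\epsilon}\Big|_{\epsilon=0}\cK[\epsilon f]&=-K'[u](hf)+fK'[u]h\\
&=-h\big(\mathbf a^{ij}\nabla_i\nabla_jf+2\mathbf a^{ij}\nabla_i(\log h)\nabla_jf+\mathbf b^i\nabla_if\big).
\end{split}
\]
Take $f=w$. By \eqref{h} and Proposition \ref{prop_spiral}(b), the expression in parentheses equals $Lw-2\langle dV,dw\rangle+O(\rho|w|)$. By parts (a) and (c) of that proposition, for small $\rho$,
\begin{equation}\label{main}
\cK'w\le-C^{-1}\,t\,\exp\big(-C\rho^{-1/2}-c/\rho\big).
\end{equation}

The remainder $R=\cK[\epsilon w]-\cK[-\epsilon w]-2\epsilon\cK'w$ is odd in $t$, by \eqref{refl}. Taylor's formula bounds $|\partial_tR|$ by $C\epsilon^2\sum_{i=1}^3|\nabla^iw|^2$, which is at most $C\epsilon^2e^{-3c/(2\rho)}$. Integrating from $t=0$ and using \eqref{mono}, we get
\[
|R|\le C\epsilon^2\,t\,e^{-3c/(2\rho)}.
\]
For small $\rho$ this is less than $2\epsilon|\cK'w|$, by \eqref{main}. Claim 3 follows.

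\medskip
Choose $\eta>0$ such that $w<-\eta$ on $\{\rho_1/2\le\rho<\rho_1\}$. Let $\Phi$ be a smooth convex function with $\Phi=0$ on $(-\infty,-\eta]$ and $\Phi'>0$ on $(-\eta,\infty)$. Put $f=\Phi(w)$ on $\{\rho<\rho_1\}$, and extend $f$ by zero to a smooth function on $M_0$. It is even in $t$. After multiplying $\Phi$ by a small constant, we may assume that $\Phi'$ and $\Phi''$ are as small as we wish on $(-\infty,0]$. Then
\[
M=\{(x',\,t+f(x',t)):(x',t)\in M_0\}
\]
is a smooth embedded hypersurface, diffeomorphic to $\mathbb S^n$, with curvatures in $\Gamma$.

The two points of $M_0$ on a vertical line are shifted by the same amount. So each vertical line meets $M$ in at most two points, and the midpoints of the chords have height $f$. As $f$ is not constant, $M$ has no horizontal hyperplane of symmetry. The shift commutes with $\pi$, so the vertical tangent hyperplanes of $M$ are those of $\Sigma\times\R$. Since $M\subset\{p\le0\}\times\R$, Condition S holds.

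It remains to check \eqref{order}. Outside $\{\rho<\rho_1\}$ the chords are not moved, and equality holds by the symmetry of $M_0$. Consider a point $(y,t)$ with $t>0$ and $\rho<\rho_1$, and put $\epsilon=\Phi'(w(y,t))\in[0,1]$. At this point
\[
\nabla f=\epsilon\nabla w,\qquad\nabla^2f=\epsilon\nabla^2w+\Phi''(w)\,\nabla w\otimes\nabla w\ge\epsilon\nabla^2w .
\]
The second fundamental form of the shifted hypersurface depends on $\nabla^2f$ only through the term $-\nu_{n+1}\nabla^2f$, and $\nu_{n+1}>0$ for $t>0$. Since $F'>0$, we get $\cK[f]\le\cK[\epsilon w]$ and $\cK[-f]\ge\cK[-\epsilon w]$ at $(y,t)$. By \eqref{refl} and Claim 3,
\[
\cK[f](y,t)-\cK[f](y,-t)\le\cK[\epsilon w](y,t)-\cK[-\epsilon w](y,t)\le0,
\]
with strict inequality when $\epsilon>0$. This is \eqref{order}, and the proof is complete.
\end{proof}

\noindent\textbf{Remark.} At the points with $t=0$ we have $\nu_{n+1}=0$, so the shift does not change the second fundamental form there. That form is a positive multiple of the restriction of $\nabla^2p\oplus\delta q$ to the tangent space. It is therefore positive definite except on $\gamma$, as stated in the introduction.

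\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm2}, for the first statement we may assume that $g$ is variational on cylinders. Then, locally, some nonzero combination $\sum a_m\sigma_m$ is a smooth function of $\hat g$. The Euler operator $\sum\kappa_i\partial_i$ maps functions of $\hat g$ to functions of $\hat g$. So $\sum_m m^ra_m\sigma_m$ is a function of $\hat g$ for every $r\ge0$, and hence so is each $a_m\sigma_m$. If $a_j\ne0$, homogeneity gives $\hat g=c\,\sigma_j^{1/j}$.

For the quotient $(\sigma_m/\sigma_l)^{1/(m-l)}$ on $\Gamma_m\supset\Gamma^+$, this would give a polynomial identity
\[
\sigma_j^{m-l}\sigma_l^{\,j}=c'\sigma_m^{\,j}\quad\text{ on }\R^{n-1},\qquad c'\ne0 .
\]
Evaluating at $(1,\dots,1,0,\dots,0)$ with $m-1$ ones gives $j\ge m$. Evaluating at the point with $m$ ones gives $j\le m$. So $j=m$ and $\sigma_l^m=c'\sigma_m^l$, which fails at the first point. Hence Theorem \ref{thm2} applies to this concave curvature function.
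\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. D. Aleksandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{Ba} J. M. Ball, \emph{Differentiability properties of symmetric and isotropic functions}, Duke Math. J. 51 (1984), 699--728.

\bibitem{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{Da} C. Davis, \emph{All convex invariant functions of hermitian matrices}, Arch. Math. 8 (1957), 276--278.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{vdDM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{Gh} M. Ghomi, \emph{Mean curvatures and symmetry of convex hypersurfaces}, arXiv:2608.28410.

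\bibitem{Ku} K. Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier 48 (1998), 769--783.

\bibitem{Li97} Y. Y. Li, \emph{Group invariant convex hypersurfaces with prescribed Gauss--Kronecker curvature}, Contemp. Math. 205 (1997), 203--218.

\bibitem{Li22} Y. Y. Li, \emph{Symmetry of hypersurfaces and the Hopf Lemma}, arXiv:2205.04629.

\bibitem{LN1} Y. Y. Li and L. Nirenberg, \emph{A geometric problem and the Hopf Lemma. I}, J. Eur. Math. Soc. 8 (2006), 317--339.

\bibitem{LN2} Y. Y. Li and L. Nirenberg, \emph{A geometric problem and the Hopf Lemma. II}, Chinese Ann. Math. Ser. B 27 (2006), 193--218.

\bibitem{LYY} Y. Y. Li, X. Yan and Y. Yao, \emph{Symmetry of hypersurfaces with ordered mean curvature in one direction}, arXiv:1910.04348.

\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

\end{thebibliography}

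\end{document}
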